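\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Asymptotic Fermat for signature $(2,2n,n)$]{A short proof of an asymptotic Fermat theorem for equations of signature $(2,2n,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Cazorla Garc\'ia's criterion for the equation $Cx^2+q^ky^{2n}=z^n$, with $z$ even, to have no primitive solutions when $n$ is a prime larger than a computable constant $B_{C,q}$. The main point is that the elliptic curve produced by level lowering is a quadratic twist of another Frey--Hellegouarch curve with the same coefficient $C$. This replaces the study of minimal models, of rational torsion and of eight families of curves in the original proof.
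\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}
The proof of Fermat's Last Theorem \cite{Ribet,Wiles} attaches an elliptic curve to a putative solution and obtains from it a newform of level $2$, which does not exist. For equations with coefficients, newforms of the relevant level usually do exist, and one aims instead at an asymptotic statement, valid for all large prime exponents. An argument going back to Mazur and Serre \cite{Serre}, made quantitative by Kraus \cite{Kraus}, shows that only elliptic curves with prescribed torsion can obstruct such a statement. Freitas and Siksek \cite{FS} expressed this obstruction through $S$-unit equations over totally real fields.

For signature $(n,n,2)$, the modular method with general coefficients was developed by Bennett and Skinner \cite{BenS} and by Ivorra and Kraus \cite{IK}. Mocanu \cite{Mocanu} gave an asymptotic criterion in terms of the equation $\alpha+\beta=\gamma^2$ in $S$-units $\alpha,\beta$. It was extended to equations with coefficients by Cakti, I\c{s}\i k, Kara and \"Ozman \cite{CIKO}, who place in $S$ all primes dividing the coefficients.

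Cazorla Garc\'ia \cite{CG} found a finer criterion for the equation
\begin{equation}\label{eqn:main}
Cx^2+q^ky^{2n}=z^n,\qquad \gcd(Cx,qy,z)=1,\qquad 2\mid z.
\end{equation}
Here and throughout, $C\ge1$ is a squarefree integer, $q$ is an odd prime and $k\ge0$ is an integer.

\subsection{The main results}
Our purpose is to give a simpler proof of that criterion. We keep the terminology of \cite{CG}.

\begin{definition}
\emph{Asymptotic Fermat's Last Theorem} (AFLT) for \eqref{eqn:main} is the assertion that, for some constant $B_{C,q}$ depending on $C$ and $q$ alone, \eqref{eqn:main} has no integer solution in which $n$ is a prime exceeding $B_{C,q}$.
\end{definition}

The criterion involves three equations in integers $t,\gamma,m$:
\begin{align}
Ct^2+q^\gamma&=2^m, && m>6,\quad \gamma\ge0,\quad \gamma\equiv k\pmod 2;\label{eqn:ob0}\\
Ct^2+1&=2^mq^\gamma, && m>6,\quad \gamma\ge0;\label{eqn:ob1}\\
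Ct^2+2^m&=q^\gamma, && m>6\text{ even},\quad \gamma>0\text{ odd}.\label{eqn:ob2}
\end{align}

\begin{theorem}[Cazorla Garc\'ia]\label{thm:main}
Assume that \eqref{eqn:ob0} is insoluble and that one of the following holds:
\begin{enumerate}[(a)]
\item $k$ is odd;
\item $k$ is even and $-C$ is a non-square modulo $q$;
\item $k$ is even, $q\not\equiv7\pmod8$ and \eqref{eqn:ob1} is insoluble;
\item $k$ is even, $q\equiv7\pmod 8$ and both \eqref{eqn:ob1} and \eqref{eqn:ob2} are insoluble.
\end{enumerate}
Then \eqref{eqn:main} satisfies AFLT, with an explicitly computable constant $B_{C,q}$.
\end{theorem}

A solution of \eqref{eqn:main} writes $Cx^2$ as the sum of the coprime integers $u=z^n$ and $v=-q^ky^{2n}$. We show that, for large $n$, it gives rise to a decomposition of the same kind in which $u$ and $v$ are \emph{$\{2,q\}$-units}, by which we mean integers of the form $\pm2^aq^b$ with $a,b\ge0$. Theorem \ref{thm:main} will follow in a few lines.

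\begin{theorem}\label{thm:descent}
There is a computable constant $B_{C,q}$ with the following property. If \eqref{eqn:main} has a solution with $n=p>B_{C,q}$ prime, then there are an integer $t\neq0$ and coprime $\{2,q\}$-units $u,v$ such that
\[
u+v=Ct^2,\qquad 2^7\mid uv,\qquad -q^kv\ \text{ is a square}.
\]
\end{theorem}

Several ingredients are borrowed. The Frey--Hellegouarch curve and the idea of using inertia at the primes dividing $C$ come from \cite{BenS}. Counting points modulo $4$ when the discriminant is a square appears in \cite[Lemma 5.2]{BSik}, and its combination with Chebotarev's theorem is the sieve of \cite[\S4.2 and \S5]{CG}, which we reprove in the form we need. Reading $S$-units off the $j$-invariant of a curve with a point of order $2$ follows \cite{Mocanu}.

The simplification comes from the observation that the primes dividing $C$ are exactly the odd primes at which \emph{every} quadratic twist of the Frey--Hellegouarch curve has additive reduction. The mod $p$ representation detects this property, so we obtain $u+v=Ct^2$ directly. This makes three parts of \cite{CG} unnecessary: the determination of minimal models (Lemma 2.2 there); the torsion computations on the Frey--Hellegouarch curve and its isogenous curves, together with Katz's theorem \cite{Katz} (\S4.1); and the eight families of curves with their conversion into equations (Propositions 5.2, 5.3 and 6.1). No result of \cite{CG} is assumed.

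The paper is organised as follows. Section \ref{Sec:frey} introduces the curves and recalls level lowering. In Section \ref{Sec:inertia} we recover the coefficient $C$ from inertia, and in Section \ref{Sec:galois} we define $B_{C,q}$. Section \ref{Sec:proofs} contains the proofs of the two theorems.

\section{Frey--Hellegouarch curves and level lowering}\label{Sec:frey}

We write $\nu_r$ for the $r$-adic valuation. A \emph{triple with coefficient $c$}, where $c\ge1$ is squarefree, consists of non-zero integers $(t,u,v)$ with
\[
u+v=ct^2,\qquad \gcd(u,v)=1.
\]
Then $ct$ is coprime to $uv$. To a triple we attach the elliptic curve
\[
E_{t,u,v}:\quad Y^2=X\Bigl(X^2+ctX+\frac{cu}{4}\Bigr).
\]
The quadratic factor has discriminant $cv$, and the model has invariants
\begin{equation}\label{eqn:invariants}
c_4=4c(u+4v),\qquad \Delta=c^3u^2v,\qquad j=\frac{64(u+4v)^3}{u^2v}.
\end{equation}

From now on, $(x,y,z)$ is a solution of \eqref{eqn:main} with prime exponent $n=p>\max\{163,Cq\}$. A prime dividing two terms of \eqref{eqn:main} would divide all three, and hence $\gcd(Cx,qy,z)$. The terms are therefore pairwise coprime. In particular $C$, $x$ and $y$ are odd, and
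\begin{equation}\label{eqn:mod8}
Cq^k\equiv7\pmod 8.
\end{equation}
Choose the sign of $x$ so that $Cx\equiv1\pmod4$, and let $F$ be the curve attached to the triple $(x,z^p,-q^ky^{2p})$, which has coefficient $C$. All the $2$-torsion of $F$ is defined over the imaginary quadratic field
\[
L=\Q\bigl(\sqrt{-Cq^k}\bigr).
\]
The substitution $(X,Y)\mapsto(4X,8Y+4X)$ turns $F$ into the curve
\[
Y^2+XY=X^3+\frac{Cx-1}{4}X^2+\frac{Cz^p}{64}X
\]
of Bennett and Skinner. Its minimal discriminant and conductor are \cite[Lemma 2.1]{BenS}
\[
\Delta_F=-2^{-12}C^3q^k(yz)^{2p},\qquad N=C^2\Rad(q^kyz),
\]
where $\Rad$ denotes the product of the distinct prime divisors. Let $N'$ be obtained from $N$ by removing the primes $\ell\,\|\,N$ with $p\mid\nu_\ell(\Delta_F)$. Since $\nu_2(\Delta_F)\equiv-12\not\equiv0\pmod p$, we have
\[
N'\in\{2C^2,\ 2C^2q\}.
\]

We use the following standard facts, for which see also \cite{Siksek}. As $p>163$, the Galois module $F[p]$ is irreducible \cite{Mazur}. By modularity \cite{Wiles,BCDT} and level lowering \cite{Ribet}, it arises from a newform $f$ of weight $2$, trivial character and level $N'$, modulo a prime $\mathfrak p\mid p$ of the coefficient field $K_f$. For primes $\ell\nmid pN'$, this gives
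\begin{equation}\label{eqn:congruence}
a_\ell(f)\equiv
\begin{cases}
\ell+1-\#F(\F_\ell) \pmod{\mathfrak p}&\text{if }\ell\nmid N,\\
\pm(\ell+1) \pmod{\mathfrak p}&\text{if }\ell\mid N.
\end{cases}
\end{equation}
Each $a_\ell(f)$ is an algebraic integer whose conjugates have absolute value at most $2\sqrt\ell$. If $K_f=\Q$, there is an elliptic curve $E_f/\Q$ of conductor $N'$ with $a_\ell(f)=\ell+1-\#E_f(\F_\ell)$ for all $\ell\nmid N'$, and then $E_f[p]\cong F[p]$.

\section{Recovering the coefficient from inertia}\label{Sec:inertia}

For $d\in\Q^\times$, the quadratic twist of $E:Y^2=X(X^2+AX+B)$ by $d$ is $E^{(d)}:Y^2=X(X^2+dAX+d^2B)$. We allow $d=1$.

\begin{lemma}\label{lemma:local}
Let $(t,u,v)$ be a triple with coefficient $c$, let $j$ be the $j$-invariant of $E_{t,u,v}$ and let $r$ be an odd prime.
\begin{enumerate}[(i)]
\item $r\mid c$ if and only if every quadratic twist of $E_{t,u,v}$ has additive reduction at $r$.
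\item If $r\mid uv$, then $\nu_r(j)<0$.
\item If $\nu_2(j)<0$, then $2^7\mid uv$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{eqn:invariants}. The prime $r$ cannot divide both $uv$ and $u+4v$. This proves (ii), and shows that $E_{t,u,v}$ has good or multiplicative reduction at $r$ when $r\nmid c$. If $r\mid c$, then $\nu_r(\Delta)=3$ and $\nu_r(j)\ge0$. Twists and changes of model multiply $\Delta$ by sixth powers, so every twist has bad reduction at $r$. This reduction is additive because $\nu_r(j)\ge0$, which proves (i).

For (iii), put $h=64v/u$, so that $j=h^2+48h+768+2^{12}/h$. If $2^7\nmid uv$, then $0\le\nu_2(h)\le12$ and hence $\nu_2(j)\ge0$.
\end{proof}

We recall how $E[p]$ detects additive reduction. If $E/\Q$ is an elliptic curve, $p\ge5$, and $I_r$ is an inertia group at a prime $r\ne p$, then
\begin{equation}\label{eqn:inertia}
E\text{ has additive reduction at }r\iff E[p]^{I_r}=0.
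\end{equation}
Indeed, over the maximal unramified extension of $\Q_r$, the points with non-singular reduction form a group with the same $p$-torsion as $\widetilde E_{\mathrm{ns}}(\overline{\F}_r)$. This torsion vanishes precisely in the additive case, and in that case the group has index at most $4$. See \cite[\S VII.2 and Theorem VII.6.1]{Silverman}.

\begin{proposition}\label{prop:triple}
Let $E:Y^2=X(X^2+AX+B)$ be an elliptic curve over $\Q$ of conductor $N'$ with $E[p]\cong F[p]$. Then there is a triple $(t,u,v)$ with coefficient $C$ such that $u,v$ are $\{2,q\}$-units, $2^7\mid uv$, and the numbers $B$ and $A^2-4B$ equal $Cu$ and $Cv$ respectively, up to non-zero rational squares.
\end{proposition}

\begin{proof}
Since $2\,\|\,N'$, we have $\nu_2(j(E))<0$. In particular $j(E)\ne1728$, so $A\ne0$. Write $(A^2-4B)/(4B)=v/u$ in lowest terms. Then $(u+v)/u=A^2/(4B)\neq0$, so we may choose the signs to make $u+v$ positive and write $u+v=ct^2$ with $c\ge1$ squarefree. With $d=A/(ct)$ we have
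\[
A=dct,\qquad B=d^2cu/4,\qquad A^2-4B=d^2cv.
\]
Thus $E$ is the twist of $E_{t,u,v}$ by $d$. Lemma \ref{lemma:local}(iii) gives $2^7\mid uv$, so $c$ is odd. Also $p\nmid c$ by Lemma \ref{lemma:local}(i), since $E$ has good reduction at $p$.

Twisting $E[p]\cong F[p]$ by a quadratic character gives $E^{(e)}[p]\cong F^{(e)}[p]$ for every $e\in\Q^\times$. By \eqref{eqn:inertia} and Lemma \ref{lemma:local}(i), a prime $r\nmid 2p$ divides $c$ if and only if it divides $C$. Both numbers are positive, squarefree and prime to $2p$, so $c=C$.

Finally, an odd prime dividing $uv$ divides $N'$ by Lemma \ref{lemma:local}(ii). It does not divide $c=C$, so it equals $q$.
\end{proof}

\section{Using Galois theory to bound the exponent}\label{Sec:galois}

Consider the finitely many pairs $(g,M)$, where $g$ is a newform of weight $2$, trivial character and level $2C^2$ or $2C^2q$, and $M$ is $\Q(\sqrt{-C})$ or $\Q(\sqrt{-Cq})$. For each rational $g$, fix a corresponding elliptic curve $E_g$. We call $(g,M)$ \emph{exceptional} if $g$ is rational and $E_g$ has a model $Y^2=X(X^2+AX+B)$ over $\Q$ in which $B$ or $A^2-4B$ is a square in $M$.

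\begin{lemma}\label{lemma:sieve}
If $(g,M)$ is not exceptional, there is a prime $\ell\nmid2Cq$ such that either $a_\ell(g)\notin\Z$, or $\ell$ splits in $M$ and $a_\ell(g)\not\equiv\ell+1\pmod4$.
\end{lemma}

\begin{proof}
We may assume that $a_\ell(g)\in\Z$ for all $\ell\nmid 2Cq$. By multiplicity one, $g$ then equals all its Galois conjugates, so it is rational. Write $E_g:Y^2=P(X)$ with $P\in\Z[X]$ a monic cubic. It suffices to find infinitely many primes $\ell$, split in $M$, with $4\nmid\#E_g(\F_\ell)$.

If $P$ is irreducible over $\Q$, it is irreducible over $M$, so its Galois group over $M$ contains a $3$-cycle. By Chebotarev's theorem, $P$ has no root modulo infinitely many split primes $\ell$. For these, $\#E_g(\F_\ell)$ is odd.

Otherwise we may take $P=X(X^2+AX+B)$, and neither $\sqrt B$ nor $\sqrt{A^2-4B}$ lies in $M$. A group is never the union of two proper subgroups, so some element of $\Gal(\overline\Q/M)$ moves both square roots. Chebotarev's theorem gives infinitely many split primes $\ell$ modulo which $A^2-4B$ and $B$ are non-squares. The first condition makes $(0,0)$ the only point of order $2$ in $E_g(\F_\ell)$. The second prevents it from being a double, since the double of $(X,Y)$ has first coordinate $(X^2-B)^2/(4Y^2)$. Hence $\#E_g(\F_\ell)\equiv2\pmod4$.
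\end{proof}

For each non-exceptional pair, let $\ell(g,M)$ be the least prime as in the lemma. We define $B_{C,q}$ to be the largest of $163$, $Cq$ and the numbers
\[
\Bigl(1+\sqrt{\ell(g,M)}\Bigr)^{2[K_g:\Q]}.
\]
It depends only on $C$ and $q$, and it is computable. Indeed, the forms $g$ and the curves $E_g$ can be computed by modular symbols \cite{Cremona,Stein}, exceptional pairs are recognised from the rational $2$-torsion points of $E_g$, and each $\ell(g,M)$ is found by trying the primes in turn.

\begin{proposition}\label{prop:exceptional}
If $p>B_{C,q}$, then the pair $(f,L)$ of Section \ref{Sec:frey} is exceptional.
\end{proposition}

\begin{proof}
Suppose not, and let $\ell=\ell(f,L)$, so that $\ell<p$. Let $b$ be the integer on the right of \eqref{eqn:congruence}. By Hasse's bound, $|b|\le\ell+1$. The norm of $a_\ell(f)-b$ is divisible by $p$ and has absolute value at most $(1+\sqrt\ell)^{2[K_f:\Q]}<p$. Hence $a_\ell(f)=b\in\Z$, and the choice of $\ell$ forces it to split in $L$.

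As $|a_\ell(f)|\le2\sqrt\ell<\ell+1$, we are in the case $\ell\nmid N$ of \eqref{eqn:congruence}. The group $F[2]\subseteq F(L)$ then injects into $F(\F_\ell)$, so $a_\ell(f)=b\equiv\ell+1\pmod4$. This contradicts the choice of $\ell$.
\end{proof}

\section{\texorpdfstring{Proofs of Theorems \ref{thm:descent} and \ref{thm:main}}{Proofs of the theorems}}\label{Sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
By Proposition \ref{prop:exceptional}, we may apply Proposition \ref{prop:triple} to $E_f$. We obtain $t\ne0$ and coprime $\{2,q\}$-units $u,v$ such that $u+v=Ct^2$, $2^7\mid uv$, and one of $Cu$, $Cv$ is a square in $L$. These properties are symmetric in $u$ and $v$.

Suppose first that $C>1$, and order $u,v$ so that $Cv$ is a square in $L$. Then either $Cv$ or $-Cq^k\cdot Cv$ is a rational square. The former is impossible, because $C$ is squarefree and coprime to $v$. So $-q^kv$ is a square, as required.

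Now suppose that $C=1$. By \eqref{eqn:mod8}, $k$ is odd and $q\equiv7\pmod8$. Order $u,v$ so that $u$ is even. Then $v\equiv t^2\equiv1\pmod8$, so $v=(-q)^\gamma$ for some $\gamma\ge0$. If $\gamma$ is odd, we are done. Otherwise $v=s^2$, and the integers $a=(t+s)/2$ and $b=(t-s)/2$ satisfy
\[
ab=u/4,\qquad a-b=s.
\]
Thus $a,b,s$ are pairwise coprime $\{2,q\}$-units, one of which is divisible by $32$. The other two cannot both be $\pm1$, so the three absolute values are $2^i$, $q^e$ and $1$ in some order, with $i\ge5$ and $e\ge1$. Hence $q^e=2^i\pm1$. Now $q^e-1$ is not a power of $2$, since it is divisible by $q-1\equiv6\pmod8$. So $q^e=2^i-1\equiv 7\pmod 8$, and $e$ is odd. The identity
\[
2^{2i-2}-q^e=(2^{i-1}-1)^2
\]
shows that the triple $(2^{i-1}-1,\,2^{2i-2},\,-q^e)$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that \eqref{eqn:main} has a solution with $n=p>B_{C,q}$ prime, and take $t,u,v$ from Theorem \ref{thm:descent}. Then $v=-2^\mu q^\gamma$ with $\mu$ even and $\gamma\equiv k\pmod2$, so that
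\[
Ct^2+2^\mu q^\gamma=u>1.
\]
If $q\nmid u$, then $u=2^m$, $\mu=0$ and $m>6$, giving a solution of \eqref{eqn:ob0}. Therefore $q\mid u$. It follows that $\gamma=0$, that $k$ is even and that $-Ct^2\equiv2^\mu\pmod q$. As $\mu$ is even, $-C$ is a square modulo $q$. So (a) and (b) fail.

If $\mu=0$, then $2^7\mid u$ and we have a solution of \eqref{eqn:ob1}, so (c) and (d) fail. If $\mu>0$, then $\mu>6$ and $u=q^\delta$ for some $\delta>0$. Here $t$ is odd, so \eqref{eqn:mod8} gives $q^\delta\equiv C\equiv7\pmod8$. Thus $q\equiv7\pmod8$, $\delta$ is odd and we have a solution of \eqref{eqn:ob2}, so again (c) and (d) fail. This contradicts the hypotheses.
\end{proof}

\begin{remark}
The case $v=s^2$ in the proof of Theorem \ref{thm:descent} corresponds to curves with full rational $2$-torsion. In \cite[Corollary 4.4]{CG}, such curves are discarded by means of an auxiliary prime chosen in terms of $F$, and it is not clear that the resulting bound is independent of the solution. That question does not arise here, since the primes $\ell(g,M)$ are determined by $C$ and $q$.
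\end{remark}

\end{document}
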